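\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\claim}[1]{\medskip\noindent{\bf (#1)}}

\title[Separations in vertex transitive graphs]{Bounds of optimal order for separations in vertex transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected vertex transitive graph of degree $d$, and let $A$ be a finite set which contains at most half of the vertices and has $k$ neighbors outside itself. We prove that either $|A|=O(k^2/d)$, or $G$ is ring-like with cross-section at most $k/2$ and $A$ fills a union of blocks up to $O(k^2/d)$ vertices. Both bounds have the best possible order in $k$ and $d$, and the constants are explicit. DeVos and Mohar proved such a dichotomy with cubic bounds for graphs of diameter at least $31(k+1)^2$. They suggested that a quadratic bound should hold and that the assumption on the diameter might be superfluous; our theorem confirms both. We give applications to growth, product sets and tree-width.
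\end{abstract}

\maketitle

\section{Overview}

A square grid contains sets of about $k^2$ vertices with only $k$ neighbors, while a thin cylinder contains arbitrarily large sets with a bounded number of neighbors. Our main result, Theorem~\ref{thm:main}, says that up to a constant factor, a vertex transitive graph either expands as well as a thickened grid of the same degree, or is shaped like a cylinder or a ring.

All graphs are simple and locally finite, and may be infinite. We first describe what is known about separations, and then turn to growth, groups and tree-width.

\subsection*{Local Expansion in Graphs}

We use the terminology of \cite{DM}. The \emph{boundary} $\partial A$ of $A\subseteq V(G)$ consists of the vertices outside $A$ with a neighbor in $A$, and $\depth(A)$ is the largest distance from a vertex of $A$ to $V(G)\setminus A$. A \emph{cyclic system} on $G$ is a partition of $V(G)$ into \emph{blocks}, arranged along a circuit or a two-way-infinite path, such that $\Aut(G)$ preserves both the partition and the arrangement. An \emph{interval} is a finite set of consecutive blocks. The graph is \emph{$(s,t)$-ring-like} with respect to the system if all blocks have size $s$ and the ends of each edge are at most $t$ blocks apart.

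The classical bound on boundaries is the following; see \cite[Theorem~1.5]{DM} for this formulation.

\begin{theorem}[Mader \cite{Mad}, Watkins \cite{Wat}]\label{thm:MW}
In a connected vertex transitive graph $G$ of degree $d$, every finite non-empty set $A$ with $A\cup\partial A\ne V(G)$ satisfies $|\partial A|\ge\frac23(d+1)$.
\end{theorem}

DeVos and Mohar described the sets whose boundary has any prescribed size.

\begin{theorem}[DeVos and Mohar {\cite[Theorem~1.9]{DM}}]\label{thm:DM}
Suppose that $G$ is connected and vertex transitive, that $A$ is finite with $0<|A|\le\frac12|V(G)|$ and $|\partial A|=k$, that $G[A\cup\partial A]$ is connected, and that $\diam(G)\ge31(k+1)^2$. Then either $\depth(A)\le k$ and $|A|\le2k^3+k^2$, or $G$ is $(s,t)$-ring-like with $st\le k/2$ and $A$ is contained in the union $Q$ of an interval, with $|Q\setminus A|\le\frac12k^3+k^2$.
\end{theorem}

They remarked that the assumption on the diameter might be unnecessary, and that the bound on $|A|$ ought to be quadratic. They proposed to obtain the latter from a conjectured inequality between $|A|$, $|\partial A|$ and $\depth(A)$. Giannoudovardi \cite{Gia} disproved that conjecture. She also obtained the bound $|A|\le16k^2$ for infinite Cayley graphs, though without bounds on $s$ and $t$ in the other outcome.

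We remove the assumption on the diameter and determine the order of all the bounds, including their dependence on the degree.

\begin{theorem}\label{thm:main}
Let $G$ be a connected vertex transitive graph of degree $d$, let $A\subseteq V(G)$ be finite with $0<|A|\le\frac12|V(G)|$, and put $k=|\partial A|$. At least one of the following statements is true.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\depth(A)\le10^{13}k/d$ and $|A|\le10^{13}k^2/d$.
\item $G$ has a cyclic system with respect to which it is $(s,t)$-ring-like, where $st\le k/2$, and there is a set $J$ of blocks whose union $Q$ satisfies
\[
A\subseteq Q\qquad\text{and}\qquad |Q\setminus A|\le 4000\,stk/d\le2000\,k^2/d .
\]
If $G[A\cup\partial A]$ is connected, then $J$ can be taken to be an interval.
\end{enumerate}
\end{theorem}

Examples at the end of Section~\ref{sec:main} show that $st\le k/2$ is sharp, and that the bounds $k/d$ and $k^2/d$ are sharp up to constant factors. The constants are certainly far from best possible, and we have not determined their optimal values. In particular, for small $k$ Theorem~\ref{thm:DM} gives better numbers whenever it applies.

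\subsection*{Asymptotic Expansion in Graphs}

Write $B(x,r)$ for the ball of radius $r$ about $x$, and $b(r)$ for its size. DeVos and Mohar \cite[Corollary~1.17]{DM} showed that $b(n)>\frac12n(n+1)$ in every infinite connected vertex transitive graph which is not ring-like. Our key tool is a bound of this kind which covers finite graphs and gains a factor of the degree.

\begin{theorem}[Growth Theorem]\label{thm:growth}
Let $G$ be a connected vertex transitive graph and let $n$ be a positive integer with $2n\le\diam(G)$. If $b(n)\le10^{-11}n^2b(1)$, then $G$ is $(s,t)$-ring-like with $st\le2b(n)/n$.
\end{theorem}

The closest earlier work is that of Tessera and Tointon \cite{TT1,TT2,TT3}, which builds on the structure theorem of Breuillard, Green and Tao \cite{BGT}. It treats polynomial growth of every degree. It shows in particular that a bound $b(n)\le\varepsilon n^2b(1)$ forces a one-dimensional structure once $n$ exceeds an ineffective threshold, and it derives isoperimetric inequalities from growth. So we do not claim the qualitative content of Theorem~\ref{thm:growth} as new. What is new there is the explicit constant, valid at all scales, and an elementary proof which uses neither Gromov's theorem nor approximate groups. The bounds in Theorem~\ref{thm:main}(ii) need a further argument, which is given in Section~\ref{sec:two}.

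\subsection*{Local Expansion in Groups}

In \cite[Theorem~1.3]{DM}, a cyclic or dihedral quotient is obtained from $|BA|<|A|+\frac12|A|^{1/3}$, for a symmetric generating set $B$ of an infinite group. We raise the exponent to $\frac12$, gain a factor $|B|^{1/2}$, and allow finite groups and non-symmetric sets.

\begin{corollary}\label{cor:group}
Let $B$ be a finite generating set of a group $\cG$ with $1\in B$, let $A\subseteq\cG$ be finite with $0<|A|\le\frac12|\cG|$, and put $k=|BA|-|A|$. If $k<10^{-7}\sqrt{|A||B|}$, then $\cG$ has a normal subgroup $N$ of order at most $21k$ such that $\cG/N$ is cyclic or dihedral.
\end{corollary}

In a torsion-free group, Kemperman \cite{Kem} proved that $|BA|\ge|A|+|B|-1$ for all finite non-empty $A$ and $B$. B\"or\"oczky, P\'alfy and Serra \cite{BPS} showed that $|BA|>|A|+|B|+k$ whenever $|A|>c(k)$ and $B$ lies in no coset of a cyclic subgroup. They proved that $c(k)=O(k^6)$ suffices and that $c(k)$ must be at least quadratic. The lower bound gives the right order.

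\begin{corollary}\label{cor:tf}
Let $A,B$ be finite subsets of a torsion-free group, where $|A|\ge|B|$ and $B$ lies in no coset of a cyclic subgroup. Then
\[
|BA|\ge|A|+|B|-1+2^{-120}\sqrt{|A||B|}.
\]
Consequently, one may take $c(k)=O(k^2)$.
\end{corollary}

\subsection*{Structural Properties}

The exceptional outcome in \cite[Corollary~1.19]{DM} bounds only the degree and the diameter of the graph. It can be replaced by a quadratic bound on the number of vertices.

\begin{corollary}\label{cor:tw}
Let $G$ be a finite connected vertex transitive graph of degree $d\ge1$ and tree-width less than $k$. Then either $|V(G)|\le4\cdot10^{13}k^2/d$, or $G$ is $(s,t)$-ring-like with $2st\le k$.
\end{corollary}

The proof of Theorem~\ref{thm:main} runs as follows. By averaging (Section~\ref{sec:avg}), a large set with small boundary forces slow growth. Slow growth forces $G$ to be covered by a two-ended graph (Section~\ref{sec:growth}). Finally, in a two-ended graph a separation must spend about $d$ vertices for each unit of length along which both of its sides are present (Section~\ref{sec:two}). Apart from standard facts, the only results we import for this proof are Theorem~\ref{thm:MW} and Lemma~\ref{lem:DM}.

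\section{Averaging}\label{sec:avg}

The following lemma is a localized form of the argument of Coulhon and Saloff-Coste \cite{CSC}; see \cite{BSz,TT2} for related inequalities in vertex transitive graphs. Let $q(G)=1+\inf|\partial Z|/|Z|$, where $Z$ ranges over the finite non-empty subsets of $V(G)$.

\begin{lemma}[Averaging]\label{lem:avg}
Let $G$ be a connected vertex transitive graph and put $q=q(G)$. Let $X\subseteq A\subseteq V(G)$ with $X$ finite and non-empty, and let $Y\subseteq B(o,r)$. If at most $\kappa$ vertices of $\partial A$ are within distance $r$ of $X$, then some automorphism $\phi$ satisfies $\phi(o)\in X$ and
\[
|\phi(Y)\setminus A|\le\frac{rq^r\kappa}{|X|}\,|Y|.
\]
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of restrictions of automorphisms to $B(o,r)$. For $y\in B(o,r)$, the number $N_y$ of members of $\mathcal F$ which send $y$ to a prescribed vertex is finite, positive, and independent of that vertex.

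Let $y,y'\in B(o,r)$ be adjacent and let $O$ be the orbit of the ordered pair $(y,y')$. Say that each vertex is the first entry of $a$ pairs in $O$ and the second entry of $a'$ pairs. Each pair in $O$ is the image of $(y,y')$ under the same number of members of $\mathcal F$, so $N_{y'}/N_y=a'/a$. Counting the pairs whose second entry lies in a finite set $Z$ gives $a'|Z|\le a|Z\cup\partial Z|$. Hence $N_{y'}\le qN_y$, and so $N_z\le q^rN_o$ for all $z\in B(o,r)$.

Choose $\phi$ uniformly among the $N_o|X|$ members of $\mathcal F$ with $\phi(o)\in X$. For each $z\in B(o,r)$, the probability that $\phi(z)\in\partial A$ is at most $\kappa N_z/(N_o|X|)\le q^r\kappa/|X|$. If $y\in Y$ and $\phi(y)\notin A$, then $\phi$ maps into $\partial A$ one of the at most $r$ vertices which follow $o$ on a fixed shortest path from $o$ to $y$. So the expected value of $|\phi(Y)\setminus A|$ satisfies the stated bound.
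\end{proof}

\begin{corollary}\label{cor:avg}
If $A$ is a finite non-empty set in a connected vertex transitive graph and $3r|\partial A|\le|A|$, then $b(r)<2|A|$.
\end{corollary}

\begin{proof}
Take $X=A$, $Y=B(o,r)$ and $\kappa=|\partial A|$. Since $q\le1+\kappa/|A|$, we have $rq^r\kappa/|A|\le\frac13e^{1/3}<\frac12$. Thus more than half of some ball of radius $r$ lies in $A$.
\end{proof}

\section{Two-Ended Graphs}\label{sec:two}

Throughout this section, $H$ is a connected vertex transitive graph of degree $d$ with exactly two ends. We start from the following description.

\begin{lemma}[DeVos and Mohar {\cite[Lemma~3.4]{DM}}]\label{lem:DM}
For some positive integers $s,t$, the graph $H$ is $(s,t)$-ring-like with respect to a cyclic system with the following property: whenever two blocks are at distance $t$, each vertex of either block has a neighbor in the other.
\end{lemma}

Fix such a system, with blocks $X_i$ $(i\in\ZZ)$ in this order, and put $w=st$. The \emph{height} of $v\in X_i$ is $h(v)=i$. Every automorphism transforms $h$ into $h+j$ or $j-h$ for some integer $j$, and in the first case we call it a \emph{shift}. Note that $q(H)=1$, as long intervals show, and that
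\begin{equation}\label{eq:dw}
d+1\le(2t+1)s\le3w .
\end{equation}
A \emph{line} is a two-way-infinite path along which the height increases by $t$ at each step. The next lemma is close to part of the proof of \cite[Lemma~3.7]{DM}.

\begin{lemma}\label{lem:lines}
The vertices of $H$ can be partitioned into $w$ lines. Moreover, every vertex lies on some line which is invariant under a shift raising heights by $2t$.
\end{lemma}

\begin{proof}
The shifts form a subgroup of index at most two, so they have at most two orbits. Let $N$ be the normal subgroup of $\Aut(H)$ which preserves $h$. All orbits of $N$ have the same size. Two vertices of equal height which are related by a shift lie in the same orbit of $N$, so each block consists of at most two such orbits. The edges between two orbits of $N$ form a regular bipartite graph, which has a perfect matching if it has any edges. Each orbit in $X_i$ is joined to an orbit in $X_{i+t}$, and conversely. As there are at most two on each side, the orbits can be paired along edges. So $X_i$ and $X_{i+t}$ are joined by a perfect matching, and these matchings together form $w$ lines.

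Among three consecutive vertices of a line, two are related by a shift $\tau$, which we may take to raise heights by $t$ or $2t$. The images of the subpath between them under the powers of $\tau$ form a line. Now use $\tau^2$ or $\tau$, and vertex transitivity.
\end{proof}

For a vertex $o$, let $W(o)$ be the set of the $2w$ vertices $v$ which satisfy $-t\le h(v)-h(o)<t$. Put $\ell=6\lceil4w/(d+1)\rceil$.

\begin{lemma}\label{lem:window}
The following bounds hold in $H$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $|W(o)\cap B(o,6m)|\ge\min\{2w,\frac12m(d+1)\}$ for every vertex $o$ and every positive integer $m$.
\item $\dist(x,y)\le|h(x)-h(y)|/t+\ell$ for all vertices $x,y$.
\item $b(n)\ge\min\{\frac12nw,\frac1{100}n^2(d+1)\}$ for every integer $n\ge100$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be a line through $o$ which is invariant under a shift $\tau$ raising heights by $2t$, and let $f(v)=\dist(v,\Lambda)$. Then $f$ is invariant under $\tau$, and $W(o)$ contains exactly one vertex from each orbit of $\langle\tau\rangle$. If $v\in W(o)$, a vertex of $\Lambda$ nearest to $v$ differs in height from $o$ by at most $(f(v)+1)t$. Hence $\dist(o,v)\le2f(v)+1$, and it suffices for (i) to count the orbits on which $f\le3m-2$.

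If this inequality holds everywhere, we get all $2w$ orbits. Otherwise, choose vertices $y_j$ with $f(y_j)=3j$ for $0\le j<m$. The function $f$ is at most $3m-2$ on the balls $B(y_j,1)$, and takes disjoint sets of values on different balls. Each of these balls meets each orbit at most twice. So together they meet at least $\frac12m(d+1)$ orbits, proving (i).

By (i), we have $W(o)\subseteq B(o,\ell)$ for every $o$. For (ii), follow a line from the lower of $x$ and $y$ until the height is within $t$ of the other, and apply this inclusion.

For (iii), take the vertices of $\Lambda$ at an even distance at most $n/2$ from $o$. There are at least $n/3$ of them, and their sets $W(\cdot)$ are disjoint. Applying (i) to each with $m=\lfloor n/12\rfloor\ge n/14$ gives $b(n)\ge\frac n3\min\{2w,\frac1{28}n(d+1)\}$.
\end{proof}

Given a set $A$ of vertices in any graph, write $A^*$ for the set of vertices outside $A\cup\partial A$. For an integer $i$, let $S_r(i)=\{v\in V(H):|h(v)-i|\le rt\}$. We call $i$ \emph{calm} for $A\subseteq V(H)$ if
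\[
|\partial A\cap S_r(i)|\le rd/500\qquad\text{for every integer $r$ with $1\le r\le72w/d$}.
\]

\begin{lemma}\label{lem:calm}
If $i$ is calm for $A$, then $S_2(i)$ does not meet both $A$ and $A^*$.
\end{lemma}

\begin{proof}
Suppose that it meets both. Write $K=\partial A$, $S_r=S_r(i)$ and $k_r=|K\cap S_r|$, and fix a partition of $V(H)$ into $w$ lines. Let $\alpha$ be the number of these lines whose part in $S_3$ lies in $A$. The argument below uses only that $A,K,A^*$ partition $V(H)$ with no edge between $A$ and $A^*$. So we may exchange $A$ and $A^*$ if necessary, and assume that $\alpha\le w/2$.

Take $x\in A\cap S_2$. The ball $B(x,1)$ lies in $(A\cup K)\cap S_3$ and meets each line at most three times. A line which meets this ball and avoids $K\cap S_3$ is counted by $\alpha$. As $72w/d\ge24$ by \eqref{eq:dw}, we obtain
\[
\alpha\ge\tfrac13(d+1)-k_3\ge\tfrac13d-\tfrac3{500}d\ge\tfrac14d .
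\]
Put $m=\lceil8\alpha/d\rceil\le12\alpha/d$ and $R=6m$. Then $2R\le144\alpha/d\le72w/d$, so $k_{2R}\le144\alpha/500<\alpha/3$. A line which avoids $K\cap S_{2R}$ stays in $A$ or stays in $A^*$ throughout $S_{2R}$. Therefore at least $\frac23\alpha$ lines stay in $A$ throughout $S_{2R}$, and at most $\frac43\alpha$ lines meet $A\cap S_{2R}$.

Let $X=A\cap S_R$, so that $|X|\ge\frac43R\alpha$. Fix a vertex $o$ and let $Y=W(o)\cap B(o,R)$. By Lemma~\ref{lem:window}(i) we have $|Y|\ge4\alpha$. All vertices within distance $R$ of $X$ lie in $S_{2R}$. So Lemma~\ref{lem:avg}, with $q=1$ and $\kappa=\alpha/3$, gives an automorphism $\phi$ with $\phi(o)\in X$ and $|\phi(Y)\setminus A|\le\frac14|Y|$. Thus $|\phi(Y)\cap A|\ge3\alpha$. However, $\phi(Y)$ lies in $S_{2R}$ and within $2t$ consecutive blocks, so it meets each line at most twice. This gives $|\phi(Y)\cap A|\le\frac83\alpha$, a contradiction.
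\end{proof}

\section{The Growth Theorem}\label{sec:growth}

We need two lemmas, one about ends and one about cycles. Both rest on the same principle, which also underlies \cite{DM}: if an integer parameter attached to balls fails to increase at some radius, then the corresponding object does not depend on the center of the ball.

The first lemma combines a variant of \cite[Lemma~4.1]{DM} with the classical argument of Freudenthal and Hopf \cite{Hop}. Let $e(r)$ be the number of infinite components left after deleting a ball of radius $r$.

\begin{lemma}\label{lem:ends}
Let $H$ be a connected vertex transitive graph. Suppose that two components of $H-B(x,D)$ contain vertices at distance more than $2D$ from $x$. Then either $H$ has exactly two ends, or $e(r)\ge r-D+2$ for all $r\ge D$.
\end{lemma}

\begin{proof}
Call a component of $H-B(z,D)$ \emph{deep} if it has a vertex at distance more than $2D$ from $z$. Suppose that some deep component of $H-B(x,D)$ is finite, and let $C$ be a smallest one. Choose $y\in C$ with $\dist(x,y)>2D$; then $B(y,D)\subseteq C$. The graph $H-C$ is connected, so it lies in one component of $H-B(y,D)$. By transitivity $H-B(y,D)$ has two deep components, and therefore one of them lies in $C\setminus B(y,D)$. Mapping $y$ to $x$, we contradict the choice of $C$. Hence $e(D)\ge2$.

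The function $e$ is non-decreasing, so it remains to show that $H$ has just two ends if $e(r)=e(r+1)\ge2$ for some $r$. The components of $H-B(z,r)$ partition the ends into $e(r)$ classes. If $z'$ is equal or adjacent to $z$, the partition defined by $B(z,r+1)$ refines that defined by $B(z',r)$ and has equally many classes, so the two coincide. Thus all balls of radius $r$ define the same partition. Take rays from two ends in different classes, and join them by a finite path to obtain a connected subgraph $T$. Every ball of radius $r$ meets $T$. So every ray stays within distance $r$ of $T$, and by local finiteness it is equivalent to one of the two chosen rays.
\end{proof}

We identify sets of edges with vectors over $\mathbb F_2$, and a walk with the sum of its edges. Let $Z(x,r)$ be the cycle space of the subgraph induced on $B(x,r)$, and let $Z_r=\sum_xZ(x,r)$. For an integer $L\ge100$, put $\rho(L)=\lfloor(L-2)/8\rfloor\ge L/9$. We call $L$ \emph{steep} if
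\[
b(L)\ge\sqrt{2\rho(L)}\;b(\rho(L)).
\]
The second lemma says that the cycles which first appear at a scale that is not steep can be moved anywhere in the graph. For other results on the scales at which new cycles appear, proved with the help of \cite{BGT}, see \cite{EH,TT3}.

\begin{lemma}\label{lem:cycles}
Let $H$ be a connected vertex transitive graph, let $L\ge100$, and put $\rho=\rho(L)$. If $L$ is not steep, then $Z_L\subseteq Z(y,L+\rho)+Z_{L-1}$ for every vertex $y$.
\end{lemma}

\begin{proof}
Let $U(x,r)=(Z(x,r)+Z_{L-1})/Z_{L-1}$. We first show that $U(x,L+\rho)$ has dimension less than $\rho$.

Choose a maximal set $M\subseteq B(x,L-\rho)$ whose points are pairwise more than $2\rho$ apart. Then $|M|\le b(L)/b(\rho)<\sqrt{2\rho}$. Each $v\in B(x,L+\rho)$ is joined to some $\pi(v)\in M$ by a path $Q_v$ of length at most $4\rho$. Fix a shortest path between each unordered pair of points of $M$. For an edge $uv$ inside $B(x,L+\rho)$, let $T_{uv}$ be the fixed path between $\pi(u)$ and $\pi(v)$, or the trivial path if $\pi(u)=\pi(v)$. Then $Q_u+uv+Q_v+T_{uv}$ is a closed walk of length at most $16\rho+2$. It lies in a ball of radius $8\rho+1\le L-1$, and so it belongs to $Z_{L-1}$.

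Sum these walks over the edges of any $C\in Z(x,L+\rho)$. The paths $Q_v$ cancel, so $C$ is congruent modulo $Z_{L-1}$ to a sum of fixed paths. Hence $\dim U(x,L+\rho)\le\binom{|M|}2<\rho$.

It follows that $U(x,r)=U(x,r+1)$ for some $r$ with $L\le r<L+\rho$. By transitivity the same $r$ works for all $x$. If $x'$ is adjacent to $x$, then $U(x',r)\subseteq U(x,r+1)=U(x,r)$. As $H$ is connected, $U(x,r)$ does not depend on $x$. So $Z(x,L)\subseteq Z(y,r)+Z_{L-1}$ for all $x$ and $y$.
\end{proof}

We now prove Theorem~\ref{thm:growth} in the more detailed form needed later. The proof uses a local cover of the kind studied in \cite{DJKK}. It also uses the observation, due to Babson and Benjamini \cite{BB} and Tim\'ar \cite{Tim}, that a cut splits into pieces which are coarsely connected at the scale of the cycles generating the cycle space.

\begin{proposition}\label{prop:growth}
Under the assumptions of Theorem~\ref{thm:growth}, there is a covering map $p\colon H\to G$, where $H$ is a connected vertex transitive graph with two ends, such that the following hold in the notation of Section~\ref{sec:two}.
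\begin{enumerate}[label={\rm(\roman*)}]
\item Either $p$ is an isomorphism, or $G$ is the quotient of $H$ by the group generated by a shift which raises heights by some $P>2nt$.
\item The sets $p(X_i)$ form a cyclic system with respect to which $G$ is $(s,t)$-ring-like, and $st\le2b(n)/n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $c=10^{-11}$, and let $m\le n$ be the least positive integer with $b(m)\le cm^2b(1)$. Then
\begin{equation}\label{eq:min}
b(r)>cr^2b(1)\ge(r/m)^2b(m)\qquad(1\le r<m).
\end{equation}
The unit balls about every third vertex of a shortest path are disjoint, so
\begin{equation}\label{eq:lin}
b(r)\ge\tfrac13r\,b(1)\qquad(1\le r\le\diam(G)).
\end{equation}
In particular, $m>3\cdot10^{10}$.

Let $p\colon H\to G$ be the regular covering which corresponds to the normal subgroup of the fundamental group generated by the closed walks lying in balls of radius $m$. This family of walks is invariant under $\Aut(G)$. So every automorphism of $G$ lifts to $H$, and $H$ is vertex transitive. By construction, $p$ maps each ball of radius $m$ isomorphically onto a ball of $G$, and the cycle space of $H$ equals $Z_m$. Hence $G$ and $H$ have the same growth function up to radius $m$, and distinct vertices in a fiber of $p$ are more than $2m$ apart. Also $\diam(H)\ge\diam(G)\ge2m$. In the following four claims we work in $H$.

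\claim{1} There is an integer $L$ with $3\cdot10^8\le L<m/10$ such that no integer in $(L,m]$ is steep and $b(m)<m^2b(L)/(100L^2)$.

\smallskip
Let $L$ be the largest steep integer in $[3\cdot10^8,m]$, or $L=3\cdot10^8$ if there is none. In the latter case, \eqref{eq:lin} gives $b(L)\ge L^2b(1)/(9\cdot10^8)>100cL^2b(1)$. In the former case, \eqref{eq:min} gives
\[
b(L)>\sqrt{2L/9}\cdot c\,(L/9)^2b(1)>100cL^2b(1),
\]
since $\sqrt{2L/9}>8100$. In both cases $b(L)>100(L/m)^2b(m)$. As $b(L)\le b(m)$, this also shows that $L<m/10$.

\medskip
Put $D=\lfloor m/4\rfloor$ and fix a shortest path $v_0v_1\dots v_{2m}$. For $r<2m$, let $E_r$ be the set of edges leaving $B(v_0,r)$. Call two edges of $E_r$ \emph{linked} if some ball of radius $L$ contains all their ends. Let $F_r$ be the set of edges of $E_r$ which can be reached from $v_rv_{r+1}$ by a chain of links.

\claim{2} For some $r$ with $2D+1\le r\le m-L$, all edges of $F_r$ have both ends in $B(v_r,D)$.

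\smallskip
Suppose not, and consider any $r$ in this range. Each edge of $F_r$ has one end at distance $r$ from $v_0$, which we call its inner end. Some inner end is at distance at least $D$ from $v_r$, and the inner ends of linked edges are at most $2L$ apart. So for every integer $j$ with $0\le4Lj\le D$, there is an inner end whose distance from $v_r$ lies in $[4Lj,4Lj+2L)$. This gives at least $(D+1)/(4L)\ge m/(16L)$ vertices at distance $r$ from $v_0$ which are pairwise more than $2L$ apart.

Now let $r$ run through the range in steps of $2L+1$. It takes at least $(0.4m-1)/(2L+1)\ge m/(6L)$ values. The balls of radius $L$ about all the vertices obtained are disjoint and lie in $B(v_0,m)$. Hence $b(m)\ge m^2b(L)/(96L^2)$, contrary to (1).

\claim{3} For $r$ as in (2), the set $F_r$ is an edge-cut of $H$.

\smallskip
We show by induction on $j=L,\dots,m$ that $F_r$ has an even number of edges in each member of $Z_j$. The edges of $E_r$ inside a ball of radius $L$ are pairwise linked, so $F_r$ contains all of them or none. Since $E_r$ is an edge-cut, this settles the case $j=L$.

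Let $L<j\le m$, and choose $y$ at distance $2m$ from $v_r$. As $j+\rho(j)+D<2m$, no member of $Z(y,j+\rho(j))$ has an edge in $F_r$. By (1), $j$ is not steep, so Lemma~\ref{lem:cycles} gives the inductive step. Since $Z_m$ is the whole cycle space, $F_r$ meets every cycle in an even number of edges, and the claim follows.

\claim{4} $H$ has exactly two ends.

\smallskip
The path $v_0\dots v_{2m}$ has exactly one edge in $F_r$. By (2) and (3), its ends lie in different components of $H-B(v_r,D)$, and both are more than $2D$ away from $v_r$. If (4) fails, Lemma~\ref{lem:ends} therefore gives $e(D+25)\ge27$. Each infinite component of $H-B(v_r,D+25)$ contains a vertex at distance $2D+26$ from $v_r$, together with the ball of radius $D$ about it. These balls are disjoint and lie in $B(v_r,m)$. So $27\le b(m)/b(D)\le(m/D)^2<17$ by \eqref{eq:min}, which is absurd.

\medskip
We can now apply Section~\ref{sec:two} to $H$, and it remains to descend to $G$. Since $b(m)\le cm^2(d+1)$, Lemma~\ref{lem:window}(iii) gives $w\le2b(m)/m\le2cm(d+1)$. Thus $\ell\le48cm+6\le m/2$.

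A non-trivial deck transformation moves every vertex by more than $2m$. By Lemma~\ref{lem:window}(ii), it cannot change the height of any vertex by at most one. So it is a shift by a non-zero amount, and the deck group embeds in $\ZZ$. If this group is trivial, then $p$ is an isomorphism. Otherwise it is generated by a shift raising heights by some $P>0$, and $P/t+\ell>2m$ implies $P/t>3\ell$. Any two vertices of $G$ have lifts whose heights differ by at most $P/2$, so
\[
2n\le\diam(G)\le P/(2t)+\ell<P/t .
\]
This proves (i).

In both cases the sets $p(X_i)$ have size $s$ and partition $V(G)$ along a circuit or a two-way-infinite path. Since automorphisms of $G$ lift to $H$, they form a cyclic system, and $G$ is $(s,t)$-ring-like with respect to it. By (i), $p$ is injective on balls of radius $n$, so $b(n)$ is the same in $G$ and $H$. Lemma~\ref{lem:window}(iii) now gives $st\le2b(n)/n$.
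\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $k\ge d/2$, either by Theorem~\ref{thm:MW} or because $\partial A$ is the whole complement of $A$. Assume that (i) fails.

\claim{1} There is an integer $n\ge10^{12}k/d$ such that $2n\le\diam(G)$, $b(n)\le2|A|$ and $b(n)\le10^{-11}n^2d$.

\smallskip
If $|A|>10^{13}k^2/d$, let $n=\lfloor|A|/(6k)\rfloor$. Then $n\ge|A|/(7k)\ge10^{12}k/d$. Corollary~\ref{cor:avg} gives $b(2n)<2|A|\le|V(G)|$, so $2n<\diam(G)$. Finally, $n^2d\ge|A|^2d/(49k^2)>2\cdot10^{11}|A|$.

Otherwise $|A|\le10^{13}k^2/d$ and $\depth(A)>10^{13}k/d$. Let $n=\lceil10^{12}k/d\rceil$. Then $2n<\depth(A)\le\diam(G)$, and $A$ contains a ball of radius $n$. Hence $b(n)\le|A|\le10^{-11}n^2d$.

\medskip
Apply Proposition~\ref{prop:growth} with this $n$. By (1), the number $w=st$ satisfies
\begin{equation}\label{eq:w}
w\le4|A|/n\qquad\text{and}\qquad 72w/d<n .
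\end{equation}
Let $\tilde A=p^{-1}(A)$, so that $\partial\tilde A=p^{-1}(\partial A)$ and $\tilde A^*=p^{-1}(A^*)$. Call the block $p(X_i)$ \emph{calm} if $i$ is calm for $\tilde A$. This is well defined, since $\tilde A$ is invariant under deck transformations.

\claim{2} At most $3000\,tk/d$ blocks of $G$ are not calm.

\smallskip
A block which is not calm is the center of an interval of $2rt+1\le3rt$ blocks containing more than $rd/500$ vertices of $\partial A$, for some $r\le72w/d$. Here we use that $r<n$ by \eqref{eq:w}, so that $p$ is injective on $S_r(i)$. There are finitely many such intervals. Choose a minimal family of them which covers all blocks that are not calm. By minimality, no block lies in three members of the family. So their values of $r$ sum to at most $1000k/d$, and (2) follows.

\claim{3} Some calm block meets $A$, and some calm block meets $A^*$.

\smallskip
By \eqref{eq:dw} and \eqref{eq:w}, we have $k\le10^{-12}nd\le3\cdot10^{-12}nw\le\frac12|A|$. So $|A^*|\ge|A|-k\ge\frac12|A|\ge\frac18nw$. Thus each of $A$ and $A^*$ meets at least $nt/8$ blocks, whereas at most $3\cdot10^{-9}nt$ blocks are not calm.

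\medskip
By (3) and Lemma~\ref{lem:calm}, we may choose calm integers $j<i<j'$ such that $X_i$ meets $\tilde A$, while $X_j$ and $X_{j'}$ meet $\tilde A^*$. If $G$ is finite we take $j'=j+P$. If $G$ is infinite we take $j$ and $j'$ so that all of $\tilde A$ lies between these heights. In both cases $p$ is injective on the vertices with heights in $[j,j')$.

\claim{4} $st\le k/2$.

\smallskip
By Lemma~\ref{lem:calm}, the set $S_2(i)$ misses $\tilde A^*$, while $S_2(j)$ and $S_2(j')$ miss $\tilde A$. In particular $i-j>2t$ and $j'-i>2t$. Every line has a vertex with height in $[j,j+t)$, which is not in $\tilde A$, and a vertex with height in $[i-t,i)$, which is not in $\tilde A^*$. So it has a vertex of $\partial\tilde A$ with height in $[j,i)$. In the same way it has one with height in $[i,j')$. The $w$ disjoint lines of Lemma~\ref{lem:lines} now show that $k\ge2w$.

\medskip
It remains to choose $J$. We do this so that no calm block in $J$ meets $A^*$. By Lemma~\ref{lem:calm}, the set of all blocks meeting $A$ has this property.

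If $G[A\cup\partial A]$ is connected, let $J$ instead be the shortest interval between $p(X_j)$ and $p(X_{j'})$ which contains every block meeting $A$. Suppose that a calm block $p(X_{i'})$ in $J$ meets $A^*$. By Lemma~\ref{lem:calm}, no vertex of $A$ is within $2t$ blocks of $p(X_j)$, $p(X_{i'})$ or $p(X_{j'})$. So no vertex of $A\cup\partial A$ is within $t$ blocks of any of them. The first and last blocks of $J$ meet $A$ and lie on opposite sides of $p(X_{i'})$. As an edge spans at most $t$ blocks, $G[A\cup\partial A]$ is disconnected, a contradiction.

For either choice of $J$, each vertex of $Q\setminus A$ lies in $\partial A$ or in a block which is not calm. By (2) and \eqref{eq:dw},
\[
|Q\setminus A|\le k+3000\,stk/d\le3003\,stk/d .
\]
Together with (4), this proves (ii).
\end{proof}

We finish this section with the examples promised earlier. In each of them we blow up a graph of degree four, replacing vertices by cliques of order $m$ and edges by complete bipartite graphs. The resulting degree is $d=5m-1\ge4m$.

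First blow up the grid $\ZZ^2$, and let $A$ be the blow-up of a ball of radius $r$. The graph has one end, so (ii) is impossible. Here $k=4(r+1)m$, while $\depth(A)=r+1\ge k/d$ and $|A|\ge(r+1)^2m\ge k^2/(4d)$.

Next blow up the cylindrical grid on $\ZZ\times\ZZ_r$, where $r\ge3$. The abelian group $\ZZ\times\ZZ_r\times\ZZ_m$ acts transitively, so it acts by translations on any cyclic system with finite blocks. Its torsion subgroup therefore fixes each block, and blocks are unions of blown-up layers $\{i\}\times\ZZ_r$. If $A$ is the blow-up of $\{-M,\dots,0\}\times\ZZ_r$ with $M$ large, then (i) fails and $st\ge rm=k/2$. If we add the blow-up of $\{1,\dots,r\}\times\{0\}$ to $A$, then $k=(4r-2)m$, and every union of blocks $Q\supseteq A$ has $|Q\setminus A|\ge r(r-1)m\ge k^2/(5d)$.

\section{Proofs of main corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:group}]
Let $G$ be the Cayley graph in which $x$ is adjacent to $gx$ for all $g\in(B\cup B^{-1})\setminus\{1\}$, so $b(1)\ge|B|$. We have $k\ge1$, since $B$ generates $\cG$ and $A\ne\cG$. As $|B|\le|A|+k$, the assumption on $k$ implies $k<10^{-6}|A|$. So $n=\lfloor|A|/(6k)\rfloor$ satisfies $n\ge|A|/(7k)$.

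For $g\in B$ we have $|g^{-1}A\setminus A|=|gA\setminus A|\le k$. Hence $|gA\setminus A|\le2nk\le\frac13|A|$ for every $g$ in the ball of radius $2n$ about $1$. Since $\sum_g|gA\cap A|=|A|^2$, it follows that $b(2n)\le\frac32|A|<|\cG|$. Thus $2n\le\diam(G)$. Also
\[
n^2b(1)\ge\frac{|A|^2|B|}{49k^2}>10^{12}|A|\ge10^{11}b(n).
\]
By Theorem~\ref{thm:growth}, $G$ is $(s,t)$-ring-like with $s\le3|A|/n\le21k$. The group $\cG$ acts freely on $G$ by right multiplication. The kernel $N$ of its action on the blocks therefore has order at most $s$. The quotient $\cG/N$ acts faithfully on a circuit or a two-way-infinite path, so it is cyclic or dihedral.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tf}]
After translating $B$ on the left, we may assume that $1\in B$. The group $\langle B\rangle$ is torsion-free and not cyclic, so it cannot satisfy the conclusion of Corollary~\ref{cor:group}. Applying that corollary in each right coset of $\langle B\rangle$ and using the subadditivity of the square root, we obtain
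\begin{equation}\label{eq:tf}
|BX|-|X|\ge10^{-7}\sqrt{|X||B|}\qquad\text{for every finite set }X .
\end{equation}
The function $f(X)=|BX|-|X|-|B|+1$ is submodular and invariant under right translation. By Kemperman's inequality, it is non-negative on non-empty sets.

Let $|X|\ge2$. The numbers $|X\cap Xg|$ sum to $|X|^2$, and $|X^{-1}X|\ge2|X|-1\ge\frac32|X|$ of them are non-zero. So $0<|X\cap Xg|\le\frac23|X|$ for some $g$. The set $X'=X\cup Xg$ then satisfies $|X'|\ge\frac43|X|$ and $f(X')\le2f(X)$. Perform this step $120$ times, starting from $A$, and apply \eqref{eq:tf} to the result. This gives
\[
2^{120}f(A)+|B|\ge10^{-7}(4/3)^{60}\sqrt{|A||B|}\ge2\sqrt{|A||B|},
\]
and the stated inequality follows because $|B|\le|A|$.

For the last assertion, let $|A|>2^{240}(k+1)^2$. If $|A|\ge|B|$, we are done. If $|A|<|B|$ and $A$ lies in no coset of a cyclic subgroup, apply the inequality to $A^{-1}B^{-1}$. Otherwise, after translating $A$ on the right, we may assume that it lies in a cyclic subgroup. Then $B$ meets at least two left cosets of this subgroup, and Kemperman's inequality gives $|BA|\ge|B|+2|A|-2>|A|+|B|+k$. (This last case is treated in the same way in \cite{BPS}.)
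\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tw}]
Put $v=|V(G)|$ and suppose that $v>4\cdot10^{13}k^2/d$. Tree-width is at least the minimum degree, so $d<k$ and hence $v>2k$. A graph of tree-width less than $k$ has a set $S$ of at most $k$ vertices such that each component of $G-S$ has at most $v/2$ vertices; see \cite[Lemma~6.1]{DM}. Taking either one large component or several small ones, we find a union $A$ of components with $v/4\le|A|\le v/2$. As $\partial A\subseteq S$, outcome (i) of Theorem~\ref{thm:main} fails for $A$. So $G$ is $(s,t)$-ring-like with $2st\le|\partial A|\le k$.
\end{proof}

\end{document}
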